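\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Short proofs for Nernst--Planck fluids]{Short Proofs of Onsager-Type Energy Equality and Prodi--Serrin Uniqueness for Nernst--Planck Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Hu, Lin and Peng on weak solutions of three-dimensional electrodiffusion systems. For the Nernst--Planck--Euler system, these are an Onsager-type energy equality and a criterion for parabolicity and non-negativity. For the Nernst--Planck--Navier--Stokes system, the main result is uniqueness under the Prodi--Serrin condition. Our starting point is that the electrostatic energy balance is a linear $H^{-1}$ identity, valid whenever the velocity lies in $L^1_tL^3_x$. The energy equality then reduces to one symmetrization of the convective flux, and uniqueness reduces to one linear energy inequality. No commutator decomposition, time mollification or cross identity for the electric fields is needed.
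\end{abstract}

\maketitle

\section{Introduction}

Ions dissolved in a fluid diffuse, follow the flow, and drift in the electric field generated by their own charge. The same field pushes on the fluid. The Nernst--Planck fluid models describe this interaction \cite{Rub}. We consider two species of valences $\pm1$ and concentrations $c_\pm$ on $\T^3=\R^3/\mathbb Z^3$, with the diffusivities and the other physical constants equal to one. In terms of $\rho=c_+-c_-$ and $\s=c_++c_-$, the equations are
\begin{subequations}\label{eq:system}
\begin{align}
\p_t\rho-\Delta\rho+\dv(\rho u-\s\nabla\Phi)&=0,\label{eq:rho}\\
\p_t\s-\Delta\s+\dv(\s u-\rho\nabla\Phi)&=0,\label{eq:sigma}\\
\p_tu-\nu\Delta u+\dv(u\otimes u)+\nabla P&=-\rho\nabla\Phi,\label{eq:u}\\
-\Delta\Phi=\rho,\qquad \dv u&=0.
\end{align}
\end{subequations}
Here $u$, $P$ and $\Phi$ are the velocity, the pressure and the potential. This is the Nernst--Planck--Euler (NPE) system if $\nu=0$ and the Nernst--Planck--Navier--Stokes (NPNS) system if $\nu=1$.

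Much of the literature concerns existence. Global solutions of the two-dimensional NPE system were constructed in \cite{IS}. For the NPNS system, weak solutions are treated in \cite{Sch,FS} and strong solutions in \cite{CI,CIL}.

Write $[X]_0^t=X(t)-X(0)$, let $\|\cdot\|_r$ be the norm of $L^r(\T^3)$, and let $\ip{\cdot,\cdot}$ be the integral pairing on $\T^3$. Smooth solutions of \eqref{eq:system} obey
\begin{equation}\label{eq:energy}
\frac12\Big[\|u\|_2^2+\|\nabla\Phi\|_2^2\Big]_0^t
+\int_0^t\Big(\nu\|\nabla u\|_2^2+\|\Delta\Phi\|_2^2+\ip{\s,|\nabla\Phi|^2}\Big)ds=0,
\end{equation}
where the viscous term is omitted if $\nu=0$. For the Euler equations, Onsager \cite{Ons} identified one third of a derivative as the threshold for energy conservation. Conservation was proved in \cite{Eyi,CET,DR}, and in a critical Besov class in \cite{CCFS}. It can fail below the threshold \cite{Ise}. For the Navier--Stokes equations, the theory of Prodi and Serrin \cite{Pro,Ser} shows that a solution in $L^p_tL^q_x$, with $2/p+3/q=1$ and $q>3$, is the only Leray--Hopf solution with its initial datum.

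Hu, Lin and Peng \cite{HLP} extended both principles to \eqref{eq:system}. They prove \eqref{eq:energy} by applying the commutator decomposition of \cite{CET,CCFS} to one fluid flux and two ionic fluxes, which leaves eight remainders to estimate. Their uniqueness proof uses the relative version of the total energy, cross identities for the velocities and for the electric fields, and a further $H^{-1}$ estimate for the difference of the total concentrations.

We reprove their results by treating the two energies separately. An $H^{-1}$ identity for the heat equation (Lemma~\ref{lem:Hminus}) shows that the electrostatic balance holds on its own as soon as $u\in L^1_tL^3_x$. This has two consequences. First, the ionic fluxes disappear from the proof of the energy equality, Theorem~\ref{thm:onsager}. The remaining flux is computed in Lemma~\ref{lem:flux}, which allows a compressible drift and so also gives the parabolic regularity in Theorem~\ref{thm:ions}. Second, the Leray--Hopf inequality becomes the usual inequality for a forced fluid. The same $H^{-1}$ identity controls the difference of each species, and Theorem~\ref{thm:serrin} on uniqueness follows with no cancellation among the coupling terms. Two hypotheses of \cite{HLP} are never used and are dropped: the condition $u\in L^3_tB^{1/3}_{3,\infty}$ and the energy inequality for the solution in the Serrin class.

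The individual tools have earlier sources. The symmetrization in Lemma~\ref{lem:flux} is that of Duchon and Robert \cite{DR}; see \cite{WWY} for transported scalars. The treatment of the convective terms in Section~\ref{sec:NPNS} is a form of the argument of \cite{Pro,Ser}. Comparing solutions in $H^{-1}$ is standard for aggregation--diffusion equations, see for instance \cite{BRB}, and our Gr\"onwall functional is equivalent to the one in \cite{HLP}. The sign argument is the usual renormalization by a convex Lipschitz function, as in \cite{BCC}. We prove all of these in the form needed, and take for granted only textbook facts such as the Sobolev and Bernstein inequalities.

Section~\ref{sec:prelim} contains the linear lemmas. Section~\ref{sec:NPE} deals with the NPE system and Section~\ref{sec:NPNS} with the NPNS system.

\section{Preliminaries}\label{sec:prelim}

Throughout, $Q=(0,T)\times\T^3$, functions on $\T^3$ are extended periodically, and $\delta_yg(x)=g(x-y)-g(x)$ for $y\in\R^3$.

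\subsection{Littlewood--Paley blocks and Besov spaces}
Let $\lambda_j=2^j$ and let $\Delta_j$, $j\ge-1$, be the usual smooth Littlewood--Paley projections \cite{BCD}. Thus $g=\sum_j\Delta_jg$ and $\|g\|_{B^{1/3}_{3,\infty}}=\sup_j\lambda_j^{1/3}\|\Delta_jg\|_3$. We use Bernstein's inequalities in the form
\begin{equation}\label{eq:bernstein}
\|\nabla\Delta_jg\|_3\le C\lambda_j\|\Delta_jg\|_3,\qquad
\|\Delta_jg\|_3\le C\lambda_j^{1/2}\|\Delta_jg\|_2.
\end{equation}
For $g\in L^\infty_tL^2_x$, set
\[
\alpha_j(g)=\lambda_j^{1/3}\|\Delta_jg\|_{L^3(Q)},\qquad
\omega_g(y)=|y|^{-1/3}\|\delta_yg\|_{L^3(Q)}.
\]
Each $\alpha_j(g)$ is finite by \eqref{eq:bernstein}, and the sequence is bounded if $g\in L^3_tB^{1/3}_{3,\infty}$.

\begin{Lemma}\label{lem:incr}
If $\alpha_j(g)$ is bounded, then $g\in L^3(Q)$ and $\omega_g$ is bounded. If $\alpha_j(g)\to0$, then also $\omega_g(y)\to0$ as $y\to0$.
\end{Lemma}

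\begin{proof}
The series $\sum_j\Delta_jg$ converges absolutely in $L^3(Q)$. By \eqref{eq:bernstein} we have $\|\delta_y\Delta_jg\|_3\le C\min\{1,\lambda_j|y|\}\|\Delta_jg\|_3$, so
\[
\omega_g(y)\le C\sum_{j\ge-1}\min\big\{(\lambda_j|y|)^{-1/3},(\lambda_j|y|)^{2/3}\big\}\,\alpha_j(g).
\]
The weights form two geometric series, with sums bounded uniformly in $y$, and each weight tends to zero with $y$. Both claims follow.
\end{proof}

\subsection{Linear energy identities}
Let $G(y)=e^{-\pi|y|^2}$, $G_\e(y)=\e^{-3}G(y/\e)$ and $S_\e g=\int_{\R^3}G_\e(y)g(\cdot-y)\,dy$. The symbol $e^{-\pi\e^2|k|^2}$ of $S_\e$ increases to $1$ as $\e\downarrow0$. The operator $S_\e$ is a contraction on every $L^r$, and converges strongly to the identity on $H^1$ and on $L^r$ for $r<\infty$. Hence, for $1<r<\infty$, dominated convergence gives
\begin{equation}\label{eq:limit}
\int_0^t\ip{X,S_\e Y}\,ds\to\int_0^t\ip{X,Y}\,ds
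\qquad\text{whenever }\ \|X\|_{r'}\|Y\|_r\in L^1(0,T).
\end{equation}

Let $F,f\in L^1(Q)$. We say that $g$ \emph{solves} $\p_tg-\nu\Delta g+\dv F=f$ if $g\in C_w([0,T];L^2)$ and
\begin{equation}\label{eq:weak}
\big[\ip{g,\phi}\big]_0^t=\int_0^t\big(\nu\ip{g,\Delta\phi}+\ip{F,\nabla\phi}+\ip{f,\phi}\big)\,ds
\end{equation}
for all $t\in[0,T]$ and $\phi\in C^\infty(\T^3)$. If $g$ is a divergence-free vector field, only divergence-free $\phi$ are used, so that the pressure is invisible. Weak continuity implies $g\in L^\infty_tL^2_x$.

\begin{Lemma}\label{lem:reg}
Let $g$ be such a solution, and let $M$ be a Fourier multiplier with a real, even, rapidly decreasing scalar symbol. Then, for every $t\in[0,T]$,
\[
\frac12\big[\ip{g,Mg}\big]_0^t=\int_0^t\big(\nu\ip{g,\Delta Mg}+\ip{F,\nabla Mg}+\ip{f,Mg}\big)\,ds.
\]
\end{Lemma}

\begin{proof}
Take an orthonormal basis $(\phi_n)$ of $L^2$, or of its divergence-free subspace, consisting of real Fourier modes. Then $M\phi_n=m_n\phi_n$. By \eqref{eq:weak}, $g_n=\ip{g,\phi_n}$ is absolutely continuous, so $\frac12[g_n^2]_0^t=\int_0^tg_ng_n'\,ds$. Insert the value of $g_n'$ from \eqref{eq:weak}, multiply by $m_n$ and sum. The sum passes inside the integral because $\sum_nm_ng_n\phi_n$ converges to $Mg$ in $C^2(\T^3)$, uniformly in time.
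\end{proof}

For a scalar $g\in L^2$ of mean zero, put $Eg=\nabla(-\Delta)^{-1}g$. The Plancherel identity and the Sobolev inequality give
\begin{equation}\label{eq:E}
\|\nabla Eg\|_2=\|g\|_2,\qquad \|Eg\|_6\le C\|g\|_2.
\end{equation}

\begin{Lemma}[The $H^{-1}$ identity]\label{lem:Hminus}
Let a scalar $g$ of mean zero solve $\p_tg-\Delta g+\dv F=0$, with $F\in L^1_tL^{6/5}_x$. Then, for every $t\in[0,T]$,
\[
\frac12\big[\|Eg\|_2^2\big]_0^t+\int_0^t\|g\|_2^2\,ds=\int_0^t\ip{F,Eg}\,ds.
\]
\end{Lemma}

\begin{proof}
Lemma~\ref{lem:reg} with $M=S_\e(-\Delta)^{-1}$, taken to vanish on constants, reads
\[
\frac12\big[\ip{Eg,S_\e Eg}\big]_0^t+\int_0^t\ip{g,S_\e g}\,ds=\int_0^t\ip{F,S_\e Eg}\,ds.
\]
Since $Eg\in L^\infty_tL^6_x$, we can let $\e\to0$ by \eqref{eq:limit}.
\end{proof}

\section{Energy equality for the Nernst--Planck--Euler system}\label{sec:NPE}

\begin{Definition}\label{def:weak}
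A \emph{weak solution} of \eqref{eq:system} is a triple $(u,\rho,\s)\in C_w([0,T];L^2)$, with $\dv u=0$ and $\rho$ of mean zero, which solves \eqref{eq:rho}--\eqref{eq:u} in the sense of \eqref{eq:weak} with $\nabla\Phi=E\rho$. It is \emph{parabolic} if $\rho,\s\in L^2_tH^1_x$.
\end{Definition}

Every weak solution in the sense of \cite{HLP} satisfies this definition: take test functions independent of time. By \eqref{eq:E},
\begin{equation}\label{eq:force}
\nabla\Phi\in L^\infty_tL^6_x,\qquad f:=-\rho\nabla\Phi\in L^\infty_tL^{3/2}_x.
\end{equation}
The concentrations $c_\pm=\frac12(\s\pm\rho)$ solve
\begin{equation}\label{eq:species}
\p_tc_\pm-\Delta c_\pm+\dv(c_\pm b_\pm)=0,\qquad b_\pm:=u\mp\nabla\Phi,\qquad \dv b_\pm=\pm\rho,
\end{equation}
and the choice $\phi=1$ shows that their means are conserved. The next two statements contain \cite[Theorems 3.5 and 3.6]{HLP}.

\begin{Theorem}\label{thm:onsager}
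Let $(u,\rho,\s)$ be a weak solution of the NPE system with
\begin{equation}\label{eq:dyadic}
\lim_{j\to\infty}\int_0^T\lambda_j\|\Delta_ju\|_3^3\,dt=0.
\end{equation}
Then the energy equality \eqref{eq:energy}, with $\nu=0$, holds for every $t\in[0,T]$.
\end{Theorem}

\begin{Theorem}\label{thm:ions}
Assume in addition that $\rho,\s\in L^3(0,T;B^{1/3}_{3,\infty})$. Then the solution is parabolic and, for every $t\in[0,T]$,
\begin{equation}\label{eq:ionenergy}
\frac12\Big[\|\rho\|_2^2+\|\s\|_2^2\Big]_0^t
+\int_0^t\Big(\|\nabla\rho\|_2^2+\|\nabla\s\|_2^2+\ip{\s,\rho^2}\Big)ds=0.
\end{equation}
Each of $c_+$ and $c_-$ stays non-negative if it is non-negative initially.
\end{Theorem}

\subsection{Proof of Theorem \ref{thm:onsager}}
We compute the transport flux once, for a general drift.

\begin{Lemma}\label{lem:flux}
Let $b$ be a vector field and $g$ a scalar, both in $L^\infty_tL^2_x$. Suppose that $\alpha_j(b)\to0$, that $\alpha_j(g)$ is bounded, and that $\dv b\in L^3(Q)$. Then
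\[
\lim_{\e\to0}\int_0^t\ip{gb,\nabla S_\e g}\,ds=-\frac12\int_0^t\ip{\dv b,g^2}\,ds.
\]
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:incr}, $b,g\in L^3(Q)$. Fix a time at which both lie in $L^3(\T^3)$, and define $W(x,y)=\nabla G_\e(y)\cdot\delta_yb(x)$ on $\T^3\times\R^3$. The map $(x,y)\mapsto(x-y,-y)$ preserves measure, exchanges $x$ with $x-y$, and reverses the sign of $\nabla G_\e(y)$. Averaging an integral with its image under this map gives
\[
\ip{gb,\nabla S_\e g}=\iint\nabla G_\e(y)\cdot b(x)\,g(x)g(x-y)\,dx\,dy
=-\frac12\iint W\,g(x)g(x-y)\,dx\,dy.
\]
Now write $2g(x)g(x-y)=g(x)^2+g(x-y)^2-|\delta_yg(x)|^2$. The first two terms contribute equally, since $W$ is invariant under the same map. As $\int W\,dy=S_\e\dv b$, we obtain
\[
\ip{gb,\nabla S_\e g}=-\frac12\ip{S_\e\dv b,g^2}+\frac14\iint W\,|\delta_yg|^2\,dx\,dy.
\]
Integrate in time. The first term on the right converges by \eqref{eq:limit}. By H\"older's inequality, the second is at most
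\[
\int_{\R^3}|\nabla G_\e(y)|\,\|\delta_yb\|_{L^3(Q)}\|\delta_yg\|_{L^3(Q)}^2\,dy
=\int_{\R^3}|z|\,|\nabla G(z)|\,\omega_b(\e z)\,\omega_g(\e z)^2\,dz
\]
in absolute value. This tends to zero by Lemma~\ref{lem:incr} and dominated convergence.
\end{proof}

Condition \eqref{eq:dyadic} says that $\alpha_j(u)\to0$, so $u\in L^3(Q)$. Apply Lemma~\ref{lem:reg} to \eqref{eq:u} with $M=S_\e$:
\[
\frac12\big[\ip{u,S_\e u}\big]_0^t=\sum_{i=1}^3\int_0^t\ip{u_iu,\nabla S_\e u_i}\,ds+\int_0^t\ip{f,S_\e u}\,ds.
\]
The sum tends to zero by Lemma~\ref{lem:flux} with $b=u$ and $g=u_i$. By \eqref{eq:force} and \eqref{eq:limit}, we are left with
\begin{equation}\label{eq:kinetic}
\frac12\big[\|u\|_2^2\big]_0^t=\int_0^t\ip{f,u}\,ds.
\end{equation}
Next, $\rho u-\s\nabla\Phi\in L^1_tL^{6/5}_x$, because $\rho,\s\in L^\infty_tL^2_x$ and $u,\nabla\Phi\in L^1_tL^3_x$. Lemma~\ref{lem:Hminus}, applied to \eqref{eq:rho}, gives
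\begin{equation}\label{eq:electric}
\frac12\big[\|\nabla\Phi\|_2^2\big]_0^t+\int_0^t\Big(\|\Delta\Phi\|_2^2+\ip{\s,|\nabla\Phi|^2}\Big)ds=-\int_0^t\ip{f,u}\,ds.
\end{equation}
The sum of \eqref{eq:kinetic} and \eqref{eq:electric} is \eqref{eq:energy}. \qed

\subsection{Proof of Theorem \ref{thm:ions}}
Lemma~\ref{lem:reg}, applied to \eqref{eq:species}, gives
\begin{equation}\label{eq:regspecies}
\frac12\big[\ip{c_\pm,S_\e c_\pm}\big]_0^t+\int_0^t\ip{c_\pm,-\Delta S_\e c_\pm}\,ds
=\int_0^t\ip{c_\pm b_\pm,\nabla S_\e c_\pm}\,ds.
\end{equation}
By \eqref{eq:bernstein}, $\|\Delta_j\nabla\Phi\|_3\le C\lambda_j^{-1/2}\|\rho\|_2$, so $\alpha_j(b_\pm)\to0$. By hypothesis, $\alpha_j(c_\pm)$ is bounded and $\dv b_\pm=\pm\rho\in L^3(Q)$. Lemma~\ref{lem:flux} therefore applies to the right-hand side. On the left we use monotone convergence in Fourier variables. It follows that $c_\pm\in L^2_tH^1_x$ and
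\[
\frac12\big[\|c_\pm\|_2^2\big]_0^t+\int_0^t\|\nabla c_\pm\|_2^2\,ds=\mp\frac12\int_0^t\ip{\rho,c_\pm^2}\,ds.
\]
Twice the sum of these two identities is \eqref{eq:ionenergy}, since $2(c_+^2+c_-^2)=\rho^2+\s^2$ and $c_+^2-c_-^2=\rho\s$. The following lemma, which is valid for either value of $\nu$, completes the proof.

\begin{Lemma}\label{lem:sign}
For a parabolic solution, $c_\pm(0)\ge0$ implies $c_\pm(t)\ge0$ for all $t\in[0,T]$.
\end{Lemma}

\begin{proof}
Drop the subscripts. Since $b,\dv b\in L^\infty_tL^2_x$ and $c\in L^2_tH^1_x$, we have
\[
h:=\dv(cb)=b\cdot\nabla c+c\dv b\in L^1(Q).
\]
For $\eta>0$ let $\beta(z)=(z^2+\eta^2)^{1/2}$. This function is convex, $|\beta'|\le1$, and $0\le\beta(z)-z\beta'(z)\le\eta$. Multiplying $(\p_t-\Delta)S_\e c=-S_\e h$ by $\beta'(S_\e c)$ and using convexity, we get
\[
\Big[\int_{\T^3}\beta(S_\e c)\,dx\Big]_0^t\le-\int_0^t\ip{S_\e h,\beta'(S_\e c)}\,ds.
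\]
As $\e\to0$, $S_\e h\to h$ in $L^1(Q)$ and $\beta'(S_\e c)\to\beta'(c)$ boundedly in measure. Since $\beta(c)\in L^2_tH^1_x$, we may then integrate $b\cdot\nabla\beta(c)$ by parts, which yields
\[
\Big[\int_{\T^3}\beta(c)\,dx\Big]_0^t\le-\int_0^t\ip{h,\beta'(c)}\,ds
=\int_0^t\ip{\dv b,\beta(c)-c\beta'(c)}\,ds\le\eta\|\rho\|_{L^1(Q)}.
\]
Let $\eta\to0$. If $c(0)\ge0$, we find $\int|c(t)|\,dx\le\int c(0)\,dx=\int c(t)\,dx$, so $c(t)\ge0$.
\end{proof}

\section{The Nernst--Planck--Navier--Stokes system}\label{sec:NPNS}

From now on $\nu=1$.

\begin{Definition}
A \emph{weak solution} of the NPNS system satisfies Definition~\ref{def:weak} and has $u\in L^2_tH^1_x$. It is a \emph{Leray--Hopf solution} if the left-hand side of \eqref{eq:energy} is at most zero for every $t\in[0,T]$.
\end{Definition}

The following statement contains \cite[Theorem 4.3]{HLP}.

\begin{Theorem}\label{thm:serrin}
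Let $(u,\rho^u,\s^u)$ be a weak solution and $(v,\rho^v,\s^v)$ a Leray--Hopf solution of the NPNS system with the same initial data. If
\[
u\in L^p(0,T;L^q(\T^3)),\qquad \frac2p+\frac3q=1,\qquad 3<q\le\infty,
\]
then the two solutions coincide on $[0,T]$.
\end{Theorem}

For $3\le q\le\infty$ and $2/p+3/q=1$, define $m\in[2,6]$ by $1/m+1/q=1/2$. Interpolation between $L^2$ and $H^1\subset L^6$ gives
\begin{equation}\label{eq:interp}
\|z\|_m\le C\|z\|_2^{2/p}\|z\|_{H^1}^{1-2/p}.
\end{equation}
We also use the form $B(z_1,z_2,z_3)=\ip{(z_1\cdot\nabla)z_2,z_3}$. It is continuous on $(H^1)^3$, is antisymmetric in $z_2,z_3$ when $\dv z_1=0$, and satisfies $|B(z_1,z_2,z_3)|\le\|z_1\|_m\|\nabla z_2\|_2\|z_3\|_q$.

\begin{proof}[Proof of Theorem \ref{thm:serrin}]
Superscripts indicate the solution to which a quantity belongs. Constants may depend on $q$ and on the $L^\infty_tL^2_x$ norms of both solutions. Set
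\[
w=u-v,\qquad a_\pm=c^u_\pm-c^v_\pm,\qquad e_\pm=Ea_\pm,\qquad Z=(w,e_+,e_-).
\]
The functions $a_\pm$ have mean zero by conservation of mass. Thus $Z\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $Z(0)=0$. Since $a_\pm=-\dv e_\pm$, it suffices to show that $Z=0$.

\smallskip
\emph{Step 1: the velocity.} The derivation of \eqref{eq:electric} used only \eqref{eq:rho} and a velocity in $L^1_tL^3_x$, so it applies to the second solution. Subtracting it from the Leray--Hopf inequality leaves
\begin{equation}\label{eq:LH}
\frac12\big[\|v\|_2^2\big]_0^t+\int_0^t\|\nabla v\|_2^2\,ds\le\int_0^t\ip{f^v,v}\,ds.
\end{equation}
Apply Lemma~\ref{lem:reg} with $M=S_\e$ to $w$ and to $v$, and subtract:
\begin{multline}\label{eq:difference}
\frac12\big[\ip{w,S_\e w}-\ip{v,S_\e v}\big]_0^t
+\int_0^t\big(\ip{\nabla w,S_\e\nabla w}-\ip{\nabla v,S_\e\nabla v}\big)\,ds\\
=\int_0^t\big(N_\e+\ip{f^u-f^v,S_\e w}-\ip{f^v,S_\e v}\big)\,ds.
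\end{multline}
Because $w+v=u$, the convective contribution is
\[
N_\e=\ip{u\otimes u-v\otimes v,\nabla S_\e w}-\ip{v\otimes v,\nabla S_\e v}
=B(u,S_\e w,u)+B(v,v,S_\e u).
\]
At almost every time $u,v\in H^1$, and then, using $B(v,u,u)=0$,
\[
N_\e\to B(u,w,u)+B(v,v,u)=B(w,w,u).
\]
Moreover, \eqref{eq:interp} gives $|N_\e|\le C\|u\|_q(\|u\|_{H^1}+\|v\|_{H^1})^{2-2/p}$, which is integrable in time by H\"older's inequality. The force terms converge by \eqref{eq:force} and \eqref{eq:limit}. Letting $\e\to0$ in \eqref{eq:difference} and adding \eqref{eq:LH}, we obtain
\begin{equation}\label{eq:w}
\frac12\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,ds\le\int_0^t\big(B(w,w,u)+\ip{f^u-f^v,w}\big)\,ds.
\end{equation}
Since $\nabla\Phi^u-\nabla\Phi^v=e_+-e_-$, the difference of the forces is
\[
f^u-f^v=-(a_+-a_-)\nabla\Phi^u-\rho^v(e_+-e_-).
\]

\smallskip
\emph{Step 2: the ions.} By \eqref{eq:species}, $\p_ta_\pm-\Delta a_\pm+\dv F_\pm=0$, where
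\[
F_\pm=c^u_\pm b^u_\pm-c^v_\pm b^v_\pm
=a_\pm(u\mp\nabla\Phi^u)+c^v_\pm\big(w\mp(e_+-e_-)\big).
\]
Both drifts lie in $L^1_tL^3_x$, so $F_\pm\in L^1_tL^{6/5}_x$. Lemma~\ref{lem:Hminus} and \eqref{eq:E} give
\begin{equation}\label{eq:e}
\frac12\|e_\pm(t)\|_2^2+\int_0^t\|\nabla e_\pm\|_2^2\,ds=\int_0^t\ip{F_\pm,e_\pm}\,ds.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Add \eqref{eq:w} and the two identities \eqref{eq:e}, and bound every term by its absolute value, using $|a_\pm|\le C|\nabla Z|$. With $V=|c^v_+|+|c^v_-|$, the result is
\[
\frac12\|Z(t)\|_2^2+\int_0^t\|\nabla Z\|_2^2\,ds\le\int_0^tR\,ds,\qquad
R:=C\int_{\T^3}\Big(\big(|u|+|\nabla\Phi^u|\big)|Z||\nabla Z|+V|Z|^2\Big)dx.
\]
The norms $\|\nabla\Phi^u\|_6$ and $\|V\|_2$ are bounded in time. By the H\"older, Sobolev and Young inequalities and \eqref{eq:interp},
\begin{align*}
R&\le C\big(\|u\|_q\|Z\|_m+\|Z\|_3\big)\|Z\|_{H^1}\\
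&\le C\|u\|_q\|Z\|_2^{2/p}\|Z\|_{H^1}^{2-2/p}+C\|Z\|_2^{1/2}\|Z\|_{H^1}^{3/2}\\
&\le\|\nabla Z\|_2^2+C\big(1+\|u\|_q^p\big)\|Z\|_2^2.
\end{align*}
Hence $\|Z(t)\|_2^2\le C\int_0^t(1+\|u\|_q^p)\|Z\|_2^2\,ds$ for every $t$, and $Z=0$ by Gr\"onwall's lemma.
\end{proof}

Finally, the parabolicity and sign criteria of \cite[Theorem 4.7 and Corollary 4.9]{HLP} follow directly from \eqref{eq:regspecies}.

\begin{Theorem}
Let $(u,\rho,\s)$ be a weak solution of the NPNS system satisfying one of the following conditions:
\begin{enumerate}
\item[(i)] $u,\nabla\Phi\in L^p_tL^q_x$ and $\rho,\s\in L^r_tL^m_x$, with exponents in $[2,\infty]$ and $\frac1p+\frac1r=\frac1q+\frac1m=\frac12$;
\item[(ii)] $\rho,\s\in L^p_tL^q_x$, with $\frac2p+\frac3q=1$ and $3\le q\le\infty$.
\end{enumerate}
Then the solution is parabolic, and each initially non-negative concentration stays non-negative.
\end{Theorem}

\begin{proof}
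In both cases $c_\pm b_\pm\in L^2(Q)$ by H\"older's inequality; in case (ii) we first apply \eqref{eq:interp} to $b_\pm\in L^\infty_tL^2_x\cap L^2_tH^1_x$. Let $D_\e=\int_0^T\ip{c_\pm,-\Delta S_\e c_\pm}\,ds$. The symbol of $S_\e$ lies in $[0,1]$, so $\|\nabla S_\e c_\pm\|_{L^2(Q)}^2\le D_\e$, and \eqref{eq:regspecies} gives
\[
D_\e\le\tfrac12\|c_\pm(0)\|_2^2+\|c_\pm b_\pm\|_{L^2(Q)}D_\e^{1/2}.
\]
Thus $D_\e$ is bounded, and $c_\pm\in L^2_tH^1_x$ by monotone convergence. Lemma~\ref{lem:sign} gives the sign.
\end{proof}

\end{document}
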